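# The Optimal Input of the Peak Power Constrained Vector Gaussian Channel Beyond the Single Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity-achieving input of the $n$-dimensional Gaussian channel with inputs in a ball of radius $R$ is supported on finitely many concentric spheres. One sphere is known to be optimal up to $R\approx1.861\sqrt n$. This paper determines the number, the radii and the probabilities of the spheres for all $R\le\varepsilon n$, where $\varepsilon>0$ is an absolute constant. The normalized squared radii follow the orbit of an explicit map. The number of spheres passes from $k$ to $k+1$ at $R=c_k\sqrt n+O(1)$, uniformly in $k$, for explicit constants $c_k=1.861,\,2.683,\,3.320,\dots$. For $R=o(n)$ every transition is located to within $o(1)$. The exact exponent of the loss caused by using one sphere is also found.

## I. Introduction

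Let $Y=X+Z$, where $Z\sim\mathcal N(0,I_n)$ is independent of $X\in\mathbb R^n$. The capacity under a peak power constraint is

$$\mathsf C=\max_{\|X\|\le R}I(X;Y).\tag{1}$$

Dytso, Al, Poor and Shamai [1] proved that the input $X_R$, uniform on the sphere of radius $R$, achieves (1) if and only if $R\le\bar R_n$, and that $\bar R_n/\sqrt n\to1.8609\ldots$. This describes the optimal input in high dimension when the signal-to-noise ratio $\mathsf{snr}=R^2/n$ is below $3.463$. Here we describe it at every fixed $\mathsf{snr}$, and uniformly for $\mathsf{snr}$ up to a small multiple of $n$.

### A. Prior Work

Finiteness of the optimal support is due to Smith [2] for $n=1$. Finiteness of the number of spheres is due to Shamai and Bar-David [3] for $n=2$; see [4], [5] for general $n$. For fixed $n$ there are $O(R^2)$ spheres [6]. The outer sphere is always used [7]. A lower bound on the number of spheres is stated in [7, Thm. 1], but it tends to infinity along $R=\sqrt n$, where one sphere is optimal by [1], so it cannot hold in high dimension.

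The study of transitions between supports goes back to Sharma and Shamai [8]. For $n=1$, it is now known that points are added one at a time at the origin [9], and that their number is asymptotic to a constant times $R^{4/3}$ [9], [10]. For $n\le2$, the first several transitions have been certified by computer [11], [12]. For the wiretap channel, [13] proves in every dimension that a sphere together with the origin is optimal just above the first threshold. To our knowledge, no transition after the first has been located in high dimension.

Two ideas below have precedents. Analyzing a mixture through the points where one component overtakes the next is familiar from sparse estimation [14]. Abbott and Machta [15] compared the optimal scalar input with a slowly varying lattice.

### B. Paper Outline and Contributions

1. Section II recalls the optimality conditions.
2. Section III states the results. Theorem 2 gives the number, radii and probabilities of the spheres, and Theorem 3 locates the transitions.
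3. Section IV estimates the output of a single sphere.
4. Section V shows that each sphere determines the next up to a bounded error.
5. Section VI controls the accumulation of these errors and completes the proofs.
6. Section VII discusses what remains open.

### C. Definitions and Notation

Logarithms are natural. The variable $G$ is standard normal, with density $\varphi$ and tail function $Q$, and $\beta=\mathbb E|G|=\sqrt{2/\pi}$. We write $\langle\xi\rangle=1+|\xi|$ and $\mathsf h_\nu=\mathsf I_\nu/\mathsf I_{\nu-1}$, where $\mathsf I_\nu$ is the modified Bessel function. The letters $K$ and $\kappa$ denote large and small positive absolute constants that may change from line to line. Constants implied by $O$ and $\asymp$ are absolute.

## II. The Optimal Input Distribution

**Theorem 1** (Known facts; see [1, Thms. 1 and 2]). *The maximizer in (1) is unique. It is a mixture of uniform distributions on spheres of radii $r_1>\dots>r_N\ge0$, with probabilities $w_j>0$. If $f_Y$ is its output density, then*

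$$-\mathbb E\log f_Y(x+Z)-h(Z)\le\mathsf C\qquad(\|x\|\le R),\tag{2}$$

*with equality when $\|x\|\in\{r_1,\dots,r_N\}$. If $R\le\sqrt n$, the maximizer is $X_R$.*

A mass at the origin counts as a sphere of radius zero.

## III. Main Results

For $s\ge3$, let $q$ be the unique root in $(0,s)$ of

$$(s-q)(s-q-1)=s\log\frac{1+s}{1+q},\tag{3}$$

and define

$$T(s)=\frac{q(1+q)}s-1,\qquad p(s)=\frac{q(s-q-1)}s.\tag{4}$$

For $s<3$ put $T(s)=T(3)$, which is negative. By Lemma 1 below, $T$ maps $[3,\infty)$ increasingly onto $[T(3),\infty)$. Let $S$ be the inverse map, let powers denote iterates, and put

$$c_k=\sqrt{S^k(0)},\qquad k\ge0.$$

The equation $T(c_1^2)=0$ is the closed-form equation for $\lim\bar R_n/\sqrt n$ in [1].

**Theorem 2** (Structure of the Optimal Input). *There are absolute constants $\varepsilon,K>0$ such that the following hold for all $n\ge1$ and $0<R\le\varepsilon n$.*

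*(a) We have $c_{N-1}\sqrt n-K\le R\le c_N\sqrt n+K$. In particular,*

$$N=k\quad\text{whenever}\quad c_{k-1}\sqrt n+K<R<c_k\sqrt n-K,$$

*and in all cases*

$$N=\frac{R^2}{4n}+\frac18\log\Big(1+\frac{R^2}n\Big)+O(1).$$

*(b) For $1\le j\le N$, we have $|r_j^2-nT^{j-1}(\mathsf{snr})|\le KR$.*

*(c) If $r_j>0$, then*

$$\log w_j=\frac n2\log\frac{n+r_j^2}{n+R^2}+O\Big(\frac n{\sqrt{n+r_j^2}}\Big).$$

*(d) If $R\ge c_1\sqrt n+K$, then*

$$\mathsf C-I(X_R;Y)=\Big(\frac{1+T(\mathsf{snr})}{1+\mathsf{snr}}\Big)^{n/2}e^{O(n/R)}.$$

For example, fix $\mathsf{snr}\in(c_{k-1}^2,c_k^2)$ and let $n\to\infty$. Then there are eventually exactly $k$ spheres, and

$$\frac{r_j^2}n\to T^{j-1}(\mathsf{snr}),\qquad \frac{\log w_j}n\to\frac12\log\frac{1+T^{j-1}(\mathsf{snr})}{1+\mathsf{snr}}.$$

The next theorem resolves the bounded windows left by part (a). For $p,\varsigma>0$, let $\gamma=Q^{-1}(1/(1+p))$ and

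$$A(p,\varsigma)=\varsigma\big[(1+p)\varphi(\gamma)+p\gamma\big],\qquad B(p,\varsigma)=\varsigma\big[(1+p)\varphi(\gamma)-\gamma\big].\tag{5}$$

Both are positive. Put $\mu_i=\sqrt{1+c_i^2}$ and $p_i=p(c_{i+1}^2)$, and let $A_i,B_i$ be the values of (5) at $p=p_i$ and $\varsigma^2=1-1/(2\mu_i^2)$.

Given $k\ge1$, put $\Pi_i=\prod_{l=i+1}^kT'(c_l^2)$. Let $B_i'=B_{i+1}\mu_i/\mu_{i+1}$ for $i<k-1$, and $B'_{k-1}=0$. Define

$$t_k^+=\frac1{c_k}\sum_{i=0}^{k-1}\frac{\mu_i(A_i-B_i')}{p_i\Pi_i},\qquad t_k^-=t_k^+-\frac{A_0}{c_kp_0\Pi_0},\qquad t_\infty=2\beta-\frac1\beta.\tag{6}$$

**Theorem 3** (Location of the Transitions). *Let $n\to\infty$ and $R=c_k\sqrt n+t+o(1)$, with $t$ fixed.*

*(a) Let $k\ge1$ be fixed. For large $n$ the optimal support consists of*

- *$k$ spheres of positive radius, if $t<t_k^-$;*
- *$k$ spheres of positive radius and the origin, if $t_k^-<t<t_k^+$;*
- *$k+1$ spheres of positive radius, if $t>t_k^+$.*

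*(b) Let $k\to\infty$ with $k=o(n)$. For large $n$ the optimal support consists of $k$ spheres of positive radius if $t<t_\infty$, and of $k+1$ such spheres if $t>t_\infty$.*

Rounded values, which the proofs do not use, are as follows.

| $k$ | $c_k$ | $t_k^-$ | $t_k^+$ |
|---|---|---|---|
| 1 | 1.861 | 0 | 0.28 |
| 2 | 2.683 | 0.15 | 0.35 |
| 3 | 3.320 | 0.20 | 0.37 |

Also $t_\infty\approx0.342$. The case $k=1$ sharpens the limit in [1] to $\bar R_n=c_1\sqrt n+o(1)$.

## IV. Analytical Computations for One Sphere

By Theorem 1 we may assume from now on that $\sqrt n<R\le\varepsilon n$ with $\varepsilon$ small. In particular $n$ is large.

### A. The Map $T$

Let $\psi(x)=\int_0^x(1+\sqrt{1+4y})^{-1}dy$, and for $\sigma\ge-1$ let

$$F(s,\sigma)=\psi(s(1+\sigma))-\psi(s(1+s))+\frac{s-\sigma}2.$$

**Lemma 1.**

*(a) For $s\ge3$, $T(s)$ is the only zero of $F(s,\cdot)$ in $(-1,s)$. Moreover $-0.4<T(3)<0$, and $F(s,T(3))\ge0$ for $0\le s\le3$.*

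*(b) The functions $T'$ and $p$ are continuous and positive on $[3,\infty)$, and*

$$T(s)=s-4+\tfrac2s+O(s^{-2}),\qquad T'(s)=1+O(s^{-2}),\qquad p(s)=1-\tfrac2s+O(s^{-2}).$$

*(c) Uniformly in $k$ and $s\ge T(3)$, we have $(S^k)'(s)\asymp1$ and $(S^k)'(s)=1+O(1/(1+s))$. Also $c_k^2=4k-\frac12\log k+O(1)$ for $k\ge1$.*

*Proof.* Write $s(1+\sigma)=q(1+q)$ and $\delta=s-q$. Since $\psi(q(1+q))=q-\frac12\log(1+q)$,

$$2F=\log\frac{1+s}{1+q}-\frac{\delta(\delta-1)}s,\qquad\partial_\sigma F=\frac{\delta-1}{2(1+q)},\qquad\partial_sF=\frac{s-\delta(1+s)}{2s(1+s)}.\tag{7}$$

For $s>0$, the function $F(s,\cdot)$ is strictly concave and vanishes at $s$ with negative slope. It has a zero in $(-1,s)$ exactly when $2F(s,-1)=1-s+\log(1+s)<0$, which holds for $s\ge3$. At that zero $\partial_\sigma F>0$, so $\delta>1$ and $\partial_sF<0$. Thus the zero is smooth in $s$, with positive derivative. Direct evaluation gives $F(3,-0.4)<0<F(3,0)$. These facts prove (a) and the positivity in (b).

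For large $s$, $F$ is negative at $\delta=3$, so the root has $1<\delta<3$. Then (3) reads

$$\delta-1=\frac s{1+s}\Big(1+\frac{\delta}{2(1+s)}+O(s^{-2})\Big),$$

whence $\delta=2+O(s^{-2})$. Substitution in (4) and in $T'=-\partial_sF/\partial_\sigma F$ gives (b).

For (c), note that $s-T(s)\asymp1$. Hence $(S^k)'(s)=\prod_{l=1}^kT'(S^l(s))^{-1}$, where $S^l(s)\ge s+\kappa l$, and (b) bounds this product. Summing $c_{k+1}^2-c_k^2=4-2c_{k+1}^{-2}+O(c_{k+1}^{-4})$ gives first $c_k^2=4k+O(1+\log k)$ and then the stated expansion. ∎

### B. The Output Density

We label the sphere of radius $r$ by $m=\sqrt{n+r^2}$, which is the typical norm of its output. With $s=r^2/n$, put

$$M=\sqrt{n+R^2},\qquad\lambda(m)=\frac nm,\qquad\eta(m)=\frac n{m^2},\qquad\tau(m)=\sqrt{n(1+T(s))}.$$

For $m\le M$ we have $1/(2\varepsilon)\le\lambda(m)\le\sqrt n$ and $1/m=\eta(m)/\lambda(m)$. Lemma 1 gives $\tau(m)\asymp m$, $\tau(m)^2\ge0.6n$, and

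$$m-\tau(m)\asymp\lambda(m),\qquad m-\tau(m)=2\lambda(m)\big(1+O(\eta(m))\big).\tag{8}$$

Let $f_m(u)$ be the output density of this sphere at a point of norm $u$. Define

$$\ell_m(u)=\log\frac{f_m(u)}{f_m(m)},\qquad\bar\ell_m(u)=nF\big(s,\tfrac{u^2}n-1\big).$$

**Lemma 2.** *We have $\ell_m(m)=\bar\ell_m(m)=0$, $\bar\ell_m'(m)=-\lambda(m)$, and*

$$0\le\ell_m'(u)-\bar\ell_m'(u)\le\frac1{2u},\qquad\bar\ell_m''(u)=-1+\frac n{2u^2}\Big(1-\frac n{\sqrt{n^2+4r^2u^2}}\Big).\tag{9}$$

*If $s\ge3$, then $\bar\ell_m(\tau)=0$ and $\bar\ell_m'(\tau)=p(s)\lambda(\tau)$ at $\tau=\tau(m)$. Furthermore,*

$$\ell_m(u)\ge\kappa\lambda(m)\min(m-u,u-\tau)-K\qquad(\tau\le u\le m),\tag{10}$$

$$\ell_m(u)\le-\tfrac1{12}(u-m)^2\qquad(u\ge m),\tag{11}$$

$$\ell_m(u)\le1+K\lambda(m)(u-\tau)^+-\tfrac1{12}(u-\tau)^2\qquad(s\ge3,\ \sqrt{0.6n}\le u\le2m).\tag{12}$$

*Proof.* By [1, Props. 1 and 2], $\ell_m'(u)=-u+r\mathsf h_{n/2}(ru)$. Differentiation gives

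$$\bar\ell_m'(u)=-u+\frac{\sqrt{n^2+4r^2u^2}-n}{2u}.$$

For $\nu>1/2$ and $x>0$ we have the bounds [16], also used in [1],

$$\frac x{\nu+\sqrt{\nu^2+x^2}}\le\mathsf h_\nu(x)\le\frac x{\nu-\frac12+\sqrt{(\nu-\frac12)^2+x^2}}.$$

They give the first part of (9). The second part and the slopes follow by differentiation and (7).

On $u^2\ge0.6n$ we have $-1\le\bar\ell_m''\le-1/6$. Expanding at $m$ and at $\tau$ gives (11) and (12). Since $\bar\ell_m(\tau)\ge0$ by Lemma 1(a), we also get $\bar\ell_m(u)\ge(m-u)(u-\tau)/12$ on $[\tau,m]$. With (8) this gives (10). ∎

### C. The Norm of the Output

Let $U_m=\|x+Z\|$ with $\|x\|=r$, and let $g_m(u)\propto u^{n-1}f_m(u)$ be its density. Let $U_m^{[i]}$ be the same variable in dimension $n+2i$, with the same $r$.

**Lemma 3.** *Let $\sqrt n\le m\le n$ and $\eta=\eta(m)$.*

*(a) $\operatorname{Var}U_m\le1$, $m-1/m\le\mathbb EU_m\le m$, and $\mathbb P(|U_m-m|>t+1)\le2e^{-t^2/2}$.*

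*(b) $g_m(u)\le K$ for $u\ge1$. For $|\xi|\le\min(D,m/2)$, $g_m(m+\xi)$ is bounded below by a positive constant depending only on $D$.*

*(c) If $n\to\infty$ and $1-\eta/2\to\varsigma^2$, then $U_m-m\to\varsigma G$ in distribution.*

*(d) If $\eta\to0$ and $\lambda(m)\to\infty$, then*

$$\int_{|\xi|\le m/20}\langle\xi\rangle^2\Big|g_m(m+\xi)-\varphi(\xi)\Big(1+\frac\eta4(1-\xi^2)\Big)\Big|\,d\xi=o(\eta).$$

*The tail bound and (b)–(d) also hold for $U_m^{[1]}$ and $U_m^{[2]}$.*

*Proof.* Part (a) follows from $\mathbb EU_m^2=m^2$ and the Gaussian Poincaré and concentration inequalities for Lipschitz functions. Part (c) is the central limit theorem for $U_m^2-m^2=2rZ_1+\|Z\|^2-n$, whose variance is $4m^2-2n$.

By (9), $(\log g_m)'(u)$ is within $1/u$ of $\bar\ell_m'(u)+n/u$. The latter vanishes at $m$ and has derivative in $[-1-n/u^2,-1]$. So $g_m$ increases on $[1,m-1]$, decreases on $[m+1,\infty)$, and

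$$(\log g_m)'(m+\xi)=-\xi+O(\eta\langle\xi\rangle)\qquad(|\xi|\le m/2).$$

With (a), this proves (b). Under the hypotheses of (d), formula (9) refines the right side to $-\xi(1+\eta/2)+o(\eta)$ for bounded $\xi$. Integration, normalization and dominated convergence give (d).

Raising the dimension by at most four moves the center $m$ by $O(1/m)$, which affects none of these estimates. ∎

## V. From One Sphere to the Next

Write $m_j,s_j,\lambda_j,\eta_j,\ell_j$ for the quantities attached to $r_j$, and put

$$d_j=m_{j+1}-\tau(m_j).$$

Our aim is to show that $d_j$ is bounded. The reason is as follows. The contribution of sphere $j$ to the output density exceeds the level set by (2) roughly between $\tau(m_j)$ and $m_j$. No further sphere can lie there, and a new sphere is needed as soon as that interval ends.

### A. The Optimality Conditions

Regard $f_Y$ as a function of $u=\|y\|$. For suitable numbers $b_j$, and a number $\Gamma>0$ independent of $j$,

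$$\Phi(u):=\log f_Y(u)+\mathsf C+h(Z)=\log\sum_je^{b_j+\ell_j(u)},\qquad e^{b_j+\ell_j(u)}=\Gamma u^{1-n}w_jg_{m_j}(u).\tag{13}$$

With $v(m)=\mathbb E\Phi(U_m)$, condition (2) says

$$v\ge0\ \text{ on }[\sqrt n,M],\qquad v(m_j)=0.\tag{14}$$

The function $\Phi(u)+u^2/2$ is a log-Laplace transform up to a constant, so $\Phi''\ge-1$.

Write $\Phi(u)=\Psi(u^2)$. For the noncentral chi-square law, differentiation in the noncentrality parameter passes to the integrand and raises the dimension by two (see [13, Lemma 2]). Thus

$$v'(m)=\mathbb E\Big[\frac m{U_m^{[1]}}\Phi'(U_m^{[1]})\Big],\qquad\frac{d^2v}{d(r^2)^2}=\mathbb E\Psi''\big((U_m^{[2]})^2\big).\tag{15}$$

Up to a constant factor, $e^{\Psi(t)+t/2}$ is a positive combination of the series ${}_0F_1(n/2;r_j^2t/4)$. Each of these has first and second derivatives between zero and $R^2/(2n)$, respectively $(R^2/2n)^2$, times itself. Hence $|\Psi'|\le n$ and $|\Psi''|\le n^2$.

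By Lemma 3(a), the event $|U-m|>m/20$ therefore contributes $O(e^{-\kappa n})$ to the expectations in (15). The same holds for $v(m)$ when $|\Phi(m)|\le Kn$. We discard this event without further comment.

**Lemma 4.** *For every $j$, we have $\Phi(\mathbb EU_{m_j})\le1/2$, $b_j\le K$, and*

$$\Gamma\sum_{i\ge j}w_i\le Km_j^{n-1},\qquad\sum_{i\ge j}e^{b_i+\ell_i(u)}\le K(m_j/u)^{n-1}\quad(u\ge1).\tag{16}$$

*Proof.* Jensen's inequality for $\Phi(u)+u^2/2$ gives $0=v(m_j)\ge\Phi(\mathbb EU_{m_j})-1/2$.

For an integer $k\ge0$, consider the spheres with $m_j-k-1<m_i\le m_j-k$, and apply this inequality to the largest of them. By (13) and Lemma 3(b), their total probability is at most $K(m_j-k)^{n-1}/\Gamma$. Since $m_j\le n-1$, this is at most $Km_j^{n-1}e^{-k}/\Gamma$. Summing over $k$ gives the first bound in (16). The second follows from $g_m\le K$, and it implies $b_j\le K$. ∎

### B. A Local Limit

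Fix

$$K_1=1+\sup B,\qquad K_2=1+\frac{K_1+\sup A}{\inf p},$$

where $p$ ranges over the values $p(s)$, $s\ge3$, and $\varsigma\le1$. Call an index $j$ *regular* if

- $r_j>0$ and $b_j\ge-K_1\lambda_j$;
- $|d_i|\le K_2$ for all $i<j$;
- either $j=N$ or $m_{j+1}\le m_j-\sqrt{\lambda_j}$.

We record two consequences, valid for small $\varepsilon$. First, suppose $|d_i|\le K_2$ for all $i<l$. Then $s_i\ge3$ for these $i$, because $m_{i+1}\ge\sqrt n$ and $T(3)<0$. Lemma 1 then gives

$$m_i^2-m_l^2\asymp n(l-i),\qquad m_i-m_l\ge\kappa\lambda_l\sqrt{l-i}\qquad(i<l).\tag{17}$$

Second, there is an absolute constant $K_3$ such that

$$d_j\le K_3\quad\text{if $j<N$ is regular.}\tag{18}$$

Indeed, otherwise (10) would give $b_j+\ell_j(\mathbb EU_{m_{j+1}})>1/2$, contrary to Lemma 4.

**Lemma 5.** *Consider a sequence of problems with $R/n\to0$, each with an index $j$. Assume either that $j=0$ and $z=m_1$, or that $j$ is regular and $z=\tau(m_j)\ge\sqrt n-K_3$. Put $\lambda=\lambda(z)$. Then*

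$$|\Phi(z+\xi)|+|\Phi'(z+\xi)|\le K\lambda\langle\xi\rangle^2\qquad(|\xi|\le z/10).\tag{19}$$

*If $j=0$, then $b_1/\lambda\to0$, and eventually $m_1=M$ and the index $1$ is regular.*

*If $j\ge1$, then along a subsequence the limits*

$$\alpha=\lim b_j/\lambda\in[-K_1,0],\quad p=\lim p(s_j),\quad\varsigma^2=\lim\big(1-\tfrac12\eta(z)\big),\quad\xi_0=\lim(\sqrt n-z)\in[-\infty,K_3]$$

*exist. With $A,B$ as in (5), one of the following holds along it.*

1. *$j=N$ and $\alpha+p\xi_0\ge0$.*
2. *$j=N-1$, $r_N=0$, and $-A\le\alpha+p\xi_0\le0$.*
3. *The index $j+1$ is regular, $b_{j+1}/\lambda\to-B$, and $d_j\to\xi_*\ge\xi_0$, where $\alpha+p\xi_*=-A$. Moreover $\Phi(m_{j+1}+\xi)/\lambda\to\max(p\xi-A,-\xi-B)$, with convergence of derivatives away from the corner.*

*Proof.* We pass to subsequences freely.

*Step 1: the bound (19).* Let $u=z+\xi$ with $|\xi|\le z/8$. By (16) and (18), the spheres $i>j$ contribute at most $e^{K\lambda\langle\xi\rangle}$ to $e^{\Phi(u)}$. The points $\tau(m_i)$, $i\le j$, are at least $z$ and are $1$-separated. So by (12) the same bound holds for the spheres $i\le j$. Hence $\Phi(u)\le K\lambda\langle\xi\rangle$.

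Since $v(\max(z,\sqrt n))\ge0$, there is a point $u_0=z+O(1)$ with $\Phi(u_0)\ge-K\lambda$. From $\Phi''\ge-1$ we have

$$|\Phi'(u)|\le\max_\pm\Phi(u\pm1)-\Phi(u)+\tfrac12.$$

At $u_0$ this gives $|\Phi'(u_0)|\le K\lambda$, and therefore $\Phi(u)\ge-K\lambda\langle\xi\rangle^2$. Applying it at a general $u$ completes (19).

*Step 2: the limit of $\Phi$.* Let $\xi$ be bounded. Put $\xi_*=\lim(m_{j+1}-z)\in[-\infty,K_3]$, with $\xi_*=-\infty$ if $j=N$. We split the sum (13) into four parts.

- By Lemma 2, $(b_j+\ell_j(u))/\lambda\to\alpha+p\xi$. For $j=0$ this term is absent, and we set $\alpha=-\infty$.
- For $i<j$, (8) and (17) give $\tau(m_i)-z\ge\kappa\lambda\sqrt{j-i}$. By (12), these spheres contribute $O(e^{-\kappa\lambda^2})$.
- By (16), the spheres with $m_i<z-\lambda^{2/3}$ contribute $O(e^{-\kappa\lambda^{5/3}})$.
- Call the remaining spheres *near*, and let $e^{\Phi_{\rm near}}$ be their contribution. By Lemma 2, each has $\ell_i'=-\lambda(1+o(1))$ uniformly on $|u-z|\le2\lambda^{2/3}$. Thus $\Phi_{\rm near}(z+\xi)/\lambda\to\alpha'-\xi$ for some $\alpha'$, and $-\infty\le\alpha'\le\xi_*$ by (16).

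It follows that, locally uniformly,

$$\Phi(z+\xi)/\lambda\to H(\xi):=\max(\alpha+p\xi,\ \alpha'-\xi).$$

The function $H$ is finite by (19). Since $\Phi''\ge-1$, the derivatives also converge locally uniformly away from its corner.

*Step 3: the limit of $v$.* Put $V(\xi)=\mathbb EH(\xi+\varsigma G)$. By (15), (19) and Lemma 3,

$$v(z+\xi)/\lambda-V(\xi)\to0,\qquad v'(z+\xi)/\lambda-V'(\xi)\to0,\tag{20}$$

uniformly for bounded $\xi$ with $z+\xi\ge\sqrt n$.

If $\alpha$ and $\alpha'$ are both finite, then on any such bounded range $v$ is eventually strictly convex in $r^2$. To see this, note that by (19)

$$4u^2\Psi''(u^2)=\Phi''(u)-\Phi'(u)/u=(\Phi''(u)+1)+O(\langle u-z\rangle^2).$$

The term $\Phi''+1$ is nonnegative. Its integral over a fixed interval around the corner is $(1+p+o(1))\lambda\to\infty$. The claim now follows from (15) and Lemma 3(b).

*Step 4: the cases.* If $j=0$, then $V(\xi)=\alpha'-\xi$, and $v(m_1)=0$ gives $\alpha'=0$. Since $v'(m_1)<0$, (14) forces $m_1=M$.

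Let $j\ge1$. Then $M-z\to\infty$, so $V\ge0$ to the right of $\xi_0$. If $j=N$, then $V=\alpha+p\xi$, which gives case 1. If $j<N$, then $\xi_*\ge\xi_0$ is finite. Otherwise we would have $\xi_0=\alpha'=-\infty$, and $\alpha+p\xi$ would be nonnegative on all of $\mathbb R$.

For $j<N$, put $a=\alpha+p\xi_*$ and $a'=\alpha'-\xi_*$. Then

$$0=V(\xi_*)=a+\mathbb E\big(a'-a-(1+p)\varsigma G\big)^+,\qquad V'(\xi_*)=(1+p)\,Q\Big(\frac{a'-a}{(1+p)\varsigma}\Big)-1.$$

If $r_{j+1}>0$, then $m_{j+1}$ is an interior minimum of $v$, so $V'(\xi_*)=0$. Solving the two equations gives $a=-A$ and $a'=-B$.

If $r_{j+1}=0$, then $\xi_*=\xi_0$ and $V'(\xi_0)\ge0$. Thus $a'-a\le A-B$, and the first equation gives $-A\le a\le0$. This is case 2.

*Step 5: there is only one near sphere.* Suppose that $j=0$ or $r_{j+1}>0$, so that $\alpha'$ is finite. Suppose also that sphere $j+2$ is near.

If $m_{j+2}-z$ is bounded, then $v$ has two zeros in a bounded range. For $j=0$ this contradicts $v'<0$. For $j\ge1$ it contradicts strict convexity and $v'(m_{j+1})=0$. If instead $m_{j+2}-z\to-\infty$, the slope of $\Phi_{\rm near}$ gives $\Phi(\mathbb EU_{m_{j+2}})\to\infty$, contrary to Lemma 4.

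Hence $j+1$ is the only near index, and $b_{j+1}/\lambda\to\alpha'-\xi_*$. This limit is $0$ if $j=0$ and $-B$ otherwise. By the choice of $K_1$ and $K_2$, the index $j+1$ is eventually regular. ∎

**Proposition 1.** *If $\varepsilon$ is small enough, then $m_1=M$, every $j$ with $r_j>0$ is regular, $|d_j|\le K_2$ for all $j<N$, and $\tau(m_N)\le\sqrt n+1$.*

*Proof.* Otherwise there is a sequence of counterexamples with $R/n\to0$. By Lemma 5, eventually $m_1=M$ and the index $1$ is regular. In each counterexample, let $j$ be the largest index such that $1,\dots,j$ are all regular.

If $\tau(m_j)<\sqrt n-K_3$, then $j=N$ by (18), and all the assertions hold. Otherwise Lemma 5 applies. Case 3 contradicts the choice of $j$. Case 1 gives $j=N$ and $\xi_0\ge0$. Case 2 gives $r_N=0$ and $|d_{N-1}|\to|\xi_0|\le K_2-1$. In these two cases all the assertions eventually hold, a contradiction. ∎

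## VI. Proofs of the Main Results

There are about $R^2/(4n)$ spheres, so a bounded error at each step is not enough for Theorem 2. We first show that most of the errors $d_j$ are of order $\eta_j$.

### A. Comparison with a Periodic Configuration

For $k\in\mathbb Z$, let

$$\chi_k(\xi)=\tfrac12\lambda^2-\tfrac12\big(\xi+(2k+1)\lambda\big)^2,\qquad\theta(\lambda)=\mathbb E\log\sum_ke^{\chi_k(G)}.$$

Then $\chi_0=-\lambda\xi-\xi^2/2$, $\chi_{-1}=\lambda\xi-\xi^2/2$, and $\chi_k(-\xi)=\chi_{-1-k}(\xi)$. Call $k$ *distant* if $k\notin\{-1,0\}$. For distant $k$ and $|\xi|\le\frac12\lambda\sqrt{|k|}$,

$$\chi_k-\chi_0=-2k\lambda\big(\xi+(k+1)\lambda\big)\le-\kappa\lambda^2|k|.\tag{21}$$

The distant terms therefore contribute $o(1)$ to $\theta'(\lambda)$ as $\lambda\to\infty$. The other two contribute $\mathbb E[G\tanh(\lambda G)]+o(1)$. Hence $\theta'(\lambda)\to\beta$ and $\theta(\lambda)/\lambda\to\beta$.

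Define

$$y_j=\frac{b_j+\theta(\lambda_j)}{\lambda_j},\qquad x_j=y_{j-1}+d_{j-1},\qquad\omega_j=|x_j|+|y_j|,\qquad\Omega_j=\sum_ie^{-|i-j|}\omega_i,$$

with the conventions $x_1=1$, and $y_N=0$ if $r_N=0$. By Proposition 1, $\omega_j\le K$. Also $|d_{j-1}|\le\omega_{j-1}+\omega_j$ and $\Omega_j\ge e^{1-j}$.

**Lemma 6.** *Along any sequence with $R/n\to0$, $j\ge2$ and $\eta_j\to0$, we have $\omega_j\to0$ and*

$$x_j+y_j=\tfrac\beta2\eta_j+o(\eta_j+\Omega_j),\qquad x_j-y_j=2\big(\tfrac1\beta-\beta\big)\eta_j+o(\eta_j+\Omega_j).$$

*Proof.* Write $\lambda=\lambda_j$ and $\eta=\eta_j$. Apply Lemma 5 to the index $j-1$. Case 3 holds with $p=\varsigma=1$ and $A=B=\beta$. Hence $\omega_j\to0$ and

$$\Phi(m_j+\xi)/\lambda\to|\xi|-\beta,\qquad\Phi'(m_j+\xi)/\lambda\to\operatorname{sgn}\xi.\tag{22}$$

If $j$ stays bounded, then $\Omega_j$ is bounded below and we are done. So let $j\to\infty$. Then also $y_{j-1}\to0$ and $d_{j-1}\to0$.

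Throughout, $|\xi|\le m_j/20$, and $\mathbb E'$ denotes expectation restricted to $|G|\le m_j/20$. A quantity is *negligible* if it is $o(\lambda(\eta+\Omega_j))$.

*Step 1: comparison of the terms.* Put $\phi_k(\xi)=b_{j+k}+\ell_{j+k}(m_j+\xi)$. Put $\phi_k^*=\chi_k-\theta(\lambda)$, with $\lambda x_j$ added for $k=-1$ and $\lambda y_j$ added for $k=0$. Let $\Phi^*=\log\sum_{k\in\mathbb Z}e^{\phi_k^*}$ and $e_k=\phi_k-\phi_k^*$.

Let $L=\min(j-2,\lfloor\eta^{-1/2}\rfloor)$ and $\mathcal J=\{-L-1,\dots,L\}$. By Proposition 1 and (17), $N-j\ge\kappa/\eta$. So every $k\in\mathcal J$ corresponds to a sphere of positive radius. For $k\in\mathcal J$, (8) gives

$$\lambda_{j+k}=\lambda\big(1+O(|k|\eta)\big),\qquad m_{j+k}=m_j-2k\lambda+O\Big(k^2\eta\lambda+\sum_{|i-j|\le|k|}|d_i|\Big).$$

By (9), with $t=m_j+\xi-m_{j+k}$, we have $\ell_{j+k}=-\lambda_{j+k}t-t^2/2+O(\eta(1+t^2))$. Since $\theta'$ is bounded, it follows that

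$$e_0=O(\eta\langle\xi\rangle^2),\qquad e_k=O\Big(\lambda^2|k|^3\langle\xi\rangle^2\Big(\eta+\sum_{|i-j|\le|k|+1}\omega_i\Big)\Big)\quad(k\text{ distant}).\tag{23}$$

For $k=-1$ we expand instead at $\tau(m_{j-1})=m_j-d_{j-1}$. By Lemmas 1 and 2, $\bar\ell_{j-1}$ vanishes there with slope $\lambda-2\eta\lambda+o(\eta\lambda)$. Also $\lambda-\lambda_{j-1}=(2+o(1))\eta\lambda$, so

$$b_{j-1}=-\theta(\lambda)+\lambda y_{j-1}+(2\beta+o(1))\eta\lambda.$$

Therefore

$$e_{-1}=2\eta\lambda(\beta-\xi)+\big(o(\eta\lambda)+O(|d_{j-1}|)\big)\langle\xi\rangle^2.\tag{24}$$

*Step 2: comparison of the sums.* For every distant $k$, and $|\xi|\le\kappa\lambda\sqrt{|k|}$ with $\kappa$ small enough,

$$\phi_k-\phi_0\le-\kappa\lambda^2|k|,\qquad\phi_k^*-\phi_0^*\le-\kappa\lambda^2|k|.\tag{25}$$

The second bound follows from (21). For the first, (17) together with (11) for $k\ge1$, or (12) for $k\le-2$, bounds $\phi_k$ by a negative constant times $\lambda^2|k|$. On the other hand, $\phi_0\ge-K\lambda\langle\xi\rangle-\xi^2$.

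Now delete the terms $k\notin\mathcal J$ from $\Phi(m_j+\xi)$ and from $\Phi^*(\xi)$. By (25), this changes each by $O(e^{-\kappa\lambda^2L})$ when $|\xi|\le\kappa\lambda\sqrt L$. Elsewhere it changes each by $O(\lambda\langle\xi\rangle^2)$, by (19) and the definition of $\chi_k$. The effect on expectations against $\langle G\rangle$ is $O(\lambda e^{-\kappa\lambda^2L})$. This is negligible, since $e^{-L}\le K(\eta+\Omega_j)$.

The two truncated functions differ by $\sum_{k\in\mathcal J}\pi_ke_k$, where

$$\pi_k=\int_0^1\frac{e^{\phi_k^*+te_k}}{\sum_{l\in\mathcal J}e^{\phi_l^*+te_l}}\,dt.$$

By (25), $\mathbb E'[\langle G\rangle^3\pi_k(G)]\le Ke^{-\kappa\lambda^2|k|}$ for distant $k$. So by (23), the distant terms and the term $k=0$ contribute $O(\eta+\Omega_j)$, which is negligible.

Finally, $\pi_{-1}(\xi)\to\mathbf 1_{\{\xi>0\}}$ for $\xi\ne0$, and $\mathbb E[(1,G)\,2(\beta-G)\mathbf 1_{\{G>0\}}]=(0,\beta^2-1)$. Thus (24) gives

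$$\mathbb E'\big[(1,G)\,\Phi(m_j+G)\big]=\mathbb E\big[(1,G)\,\Phi^*(G)\big]+\eta\lambda\,(0,\beta^2-1)+\text{negligible}.\tag{26}$$

*Step 3: the optimality conditions.* We have $v(m_j)=v'(m_j)=0$. Use (15), Lemma 3(d), (19) and (22). The factor $m_j/U$ in (15) causes an error $O(\lambda/m_j)=O(\eta)$. Since $\mathbb E[(|G|-\beta)(1-G^2)]=-\beta$ and $\mathbb E[\operatorname{sgn}(G)(1-G^2)]=0$, we obtain

$$\mathbb E'\Phi(m_j+G)=\tfrac\beta4\eta\lambda+o(\eta\lambda),\qquad\mathbb E'\Phi'(m_j+G)=o(\eta\lambda).$$

By Gaussian integration by parts, the left side of (26) is therefore $\eta\lambda(\beta/4,0)+o(\eta\lambda)$.

*Step 4: inversion.* Regard $\lambda^{-1}\mathbb E[(1,G)\Phi^*(G)]$ as a function of $(x_j,y_j)$. It vanishes at $(0,0)$, by the definition of $\theta$ and by symmetry. We have $\phi^*_{-1}-\phi^*_0=\lambda(2\xi+x_j-y_j)$. With (25), this shows that as $\lambda\to\infty$ and $(x_j,y_j)\to0$, the Jacobian tends to the invertible matrix

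$$\frac12\begin{pmatrix}1&1\\ \beta&-\beta\end{pmatrix}.$$

By (26) and Step 3, the value of the function is $\eta(\beta/4,\,1-\beta^2)+o(\eta+\Omega_j)$. Inverting proves the lemma. ∎

**Proposition 2.** *If $\varepsilon$ is small enough, then $\sum_{j<N}m_j|d_j|\le KM$. If $R/n\to0$ and $\mathsf{snr}\to\infty$, then*

$$\sum_{j<N}m_jd_j=-(t_\infty+o(1))M,\qquad\sum_{j<N}m_j\eta_j|d_j|=o(M).$$

*Proof.* By (17), $m_j\le Km_i\sqrt{1+|i-j|}$, so $\sum m_j\Omega_j\le K\sum m_j\omega_j$. By (8), $\sum m_j\eta_j=\sum\lambda_j\le KM$.

Fix $\delta>0$. For $\varepsilon$ small enough there is $K_\delta$ such that

$$\omega_j\le K_\delta\eta_j+\delta\Omega_j\qquad(j\ge2).$$

This follows from Lemma 6 when $\eta_j$ is small, and from $\omega_j\le K$ otherwise. Multiply by $m_j$, sum, and take $\delta$ to be a small absolute constant. Since $m_1\omega_1\le KM$, we get $\sum m_j\omega_j\le KM$. This proves the first claim.

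For the others, let $D=\mathsf{snr}^{1/4}$. There are $O(D)$ indices with $s_j\le D$, and they contribute $O(D^{3/2}\sqrt n)=o(M)$ to each sum. For the remaining indices $\eta_j\to0$ uniformly, which gives the last claim.

Recall that $d_j=x_{j+1}-y_j$. Lemmas 5 and 6 give $y_1\to\beta$ and $x_2\to0$, so $d_1\to-\beta$. Uniformly for $j\ge2$ with $s_j>D$, Lemma 6 gives

$$d_j=2(1/\beta-\beta)\eta_j+o(\eta_j+\Omega_j).$$

By (8), $\sum_{s_j>D}m_j\eta_j=(\frac12+o(1))M$. Hence $\sum m_jd_j=(-\beta+1/\beta-\beta+o(1))M$, as required. ∎

### B. Proof of Theorem 2

We have $s_{i+1}-T(s_i)=(m_{i+1}+\tau(m_i))d_i/n$. Telescoping and Lemma 1(c) give, for $j\le N$,

$$S^{j-1}(s_j)-\mathsf{snr}=\sum_{i<j}\big[S^i(s_{i+1})-S^i(T(s_i))\big]=\frac2n\sum_{i<j}m_id_i\big(1+O(\eta_i)\big).\tag{27}$$

By Proposition 2 and $M\le2R$, this is $O(R/n)$.

*Part (a).* Proposition 1 gives $0\le s_N\le c_1^2+K/\sqrt n$. Hence

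$$c_{N-1}^2\le S^{N-1}(s_N)\le c_N^2+K/\sqrt n.\tag{28}$$

With (27), this yields $c_{N-1}^2n-KR\le R^2\le c_N^2n+KR$, which gives the first assertion. The formula for $N$ follows from the expansion of $c_k^2$ in Lemma 1(c).

*Part (b).* We have $S^{j-1}(s_j)\ge S^{j-1}(0)\ge S^{j-1}(T(3))+\kappa$. So for small $\varepsilon$, (27) shows that $\mathsf{snr}$ lies in the range of $S^{j-1}$. Its preimage is $T^{j-1}(\mathsf{snr})$. Now use (27) and $(S^{j-1})'\asymp1$.

*Part (c).* By (13) and Lemma 3(b), $\Gamma w_j\asymp e^{b_j}m_j^{n-1}$. If $r_j>0$, then $|b_j|\le K\lambda_j$. When $N\ge2$, (16) and (8) give

$$\frac{1-w_1}{w_1}\le e^{K\lambda_1}(m_2/M)^{n-1}\le e^{K\lambda_1-\kappa\lambda_1^2}\le1.\tag{29}$$

Thus $w_1\ge1/2$, and $\log w_j=(n-1)\log(m_j/M)+O(\lambda_j)$. Since $\log(M/m_j)\le\lambda_j$, part (c) follows.

*Part (d).* If the constant in the hypothesis is large enough, then (a) and (b) give $N\ge2$ and $r_2>0$. Let $g^\star=\sum w_jg_{m_j}$. Averaging the equality in (2) over $\|x\|=R$ gives

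$$\mathsf C-I(X_R;Y)=D(g_M\|g^\star).$$

This is at most $-\log w_1$, and so at most $e^{K\lambda_1}(m_2/M)^n$ by (29).

For the lower bound, take a large absolute constant $K'$ and let $u\in[m_2-K'-1,m_2-K']$. Then $b_1+\ell_1(u)\le K$ by (12), while $b_2+\ell_2(u)\ge\lambda_2$ by (10). Hence $g^\star\ge w_2g_{m_2}\ge4g_M$ on this interval. Therefore

$$D(g_M\|g^\star)\ge\int\big(\sqrt{g^\star}-\sqrt{g_M}\big)^2\ge\kappa w_2\ge e^{-K\lambda_1}(m_2/M)^n.$$

Finally, $m_2=\tau(M)+O(1)$ gives $(m_2/M)^n=(\tau(M)/M)^ne^{O(n/R)}$. ∎

### C. Proof of Theorem 3

*Part (a).* By Theorem 2, eventually $N\in\{k,k+1\}$, and $s_j=c_{k+1-j}^2+O(n^{-1/2})$ for $j\le k$. Along a subsequence, put

$$\zeta_i=\lim\tfrac12\sqrt n\,(s_{k+1-i}-c_i^2),\qquad1\le i\le k.$$

Then $\zeta_k=c_kt$. Apply Lemma 5 successively to $j=1,\dots,k$, and write $i=k-j$. At each step $p=p_i$ and $\varsigma^2=1-1/(2\mu_i^2)$. The value of $\alpha$ comes from the limit of $b_j/\lambda_j$ found at the previous step, and equals $-B_i'$.

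For $j<k$ we have $\xi_0=-\infty$, so case 3 holds and $d_j\to(B_i'-A_i)/p_i$. Therefore

$$\zeta_i=T'(c_{i+1}^2)\,\zeta_{i+1}+\mu_i(B_i'-A_i)/p_i\qquad(1\le i<k).$$

For $j=k$ we have $\xi_0=-T'(c_1^2)\zeta_1$. Solving the recursion and using (6) gives

$$\alpha+p_0\xi_0=-c_kp_0\Pi_0\,(t-t_k^-).$$

This quantity is at least $0$ in case 1, lies in $[-A_0,0]$ in case 2, and is at most $-A_0$ in case 3. The three cases thus force $t\le t_k^-$, $t_k^-\le t\le t_k^+$ and $t\ge t_k^+$, respectively. Since the subsequence was arbitrary, (a) follows.

*Part (b).* Here $R/n\to0$ and $\mathsf{snr}\to\infty$. By (27) and Proposition 2,

$$S^{N-1}(s_N)=c_k^2+\frac{2R}n\big(t-t_\infty+o(1)\big).$$

The factor $R/n$ tends to zero, but is much larger than $1/\sqrt n$. Comparison with (28) gives $N=k$ if $t<t_\infty$, and $N=k+1$ if $t>t_\infty$. In both cases $S^{N-1}(s_N)>c_{N-1}^2$, so $r_N>0$. ∎

## VII. Discussion

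The threshold of [1] is the first member of the explicit sequence $c_k\sqrt n$. The same map $T$ that generates this sequence gives the radii, the exponents of the probabilities, and the exponent of the gap to capacity. Theorem 2(d) also shows that one sphere, although no longer optimal beyond $\bar R_n$, remains exponentially close to capacity at every fixed signal-to-noise ratio.

We have not determined the optimal input for every $R$. Consecutive output shells are about $2n/R$ apart near the boundary, and the proof needs this distance to be large compared with the noise. Some restriction on $R$ is necessary: for $n=1$ the support has order $R^{4/3}$ points [9], [10], so the formula for $N$ in Theorem 2(a) is false without one. We do not know whether $\varepsilon$ may be taken arbitrarily large at the cost of a larger $K$. The constants $\varepsilon$ and $K$ come from a compactness argument and are not explicit. Finally, Theorem 3 locates each transition to within $o(1)$, but it does not prove that the support changes only once inside that window.
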